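\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hh}{\mathrm h}
\newcommand{\CS}{\mathcal S}
\newcommand{\CP}{\mathcal P}
\newcommand{\id}{\mathit{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\p}{\partial}

\begin{document}

\title{Barcode Entropy and the Metric Entropy of Genuine Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

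\begin{abstract}
\c Cineli, Ginzburg and G\"urel bounded relative barcode entropy by the metric entropy of a measure built from approximate chords, and asked whether genuine chords suffice. We show that the chords can always be taken super-exponentially accurate, and that they can be taken genuine for a generic target Lagrangian and for all Lagrangians on surfaces. In general the answer is negative and our accuracy is optimal: for any prescribed super-exponential accuracy there is an example with positive barcode entropy in which all chords of that accuracy equidistribute on a finite set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The goal of this paper is to determine how close to genuine chords one can find the metric entropy forced by the growth of a Floer barcode.

The relative barcode entropy of a Hamiltonian diffeomorphism measures how fast long bars accumulate in the Floer complex of two Lagrangian submanifolds when one of them is iterated. The complex is generated by chords, that is, by orbit segments from the first submanifold to the second. Long bars survive small perturbations, and for this reason barcode entropy does not exceed topological entropy.

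The invariant and this inequality are due to \c Cineli, Ginzburg and G\"urel, \cite{CGG:Entropy}. Lower bounds in the relative case were found by Meiwes, \cite{Me}, and \cite{CGGM} is a recent survey. The work closest to ours is \cite{CGG:Metric}. There topological entropy is replaced by the metric entropy of a \emph{pseudo-chord measure}: a limit of averages over orbits which start on the first submanifold and end near the second. The error at the end-point tends to zero, but at no controlled rate, and the authors ask whether it can be removed.

We answer this question and find the exact rate. The error can always be made to decay faster than every exponential in the length of the orbit. It can be made zero when the second submanifold is generic, and also, without any genericity, in dimension two. However, no fixed super-exponential rate works for all systems. In particular, the bound for genuine chords is false in general. In our example the intersections of high iterates are transverse and the barcode entropy is positive, and yet all long chords spend almost all of their time near finitely many periodic orbits.

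The positive results have consequences for absolute barcode entropy, given in Section~\ref{sec:per}. We consider only Hamiltonian diffeomorphisms, not Reeb flows.

\section{Main results}

\subsection{Barcode entropy}
\label{sec:barcode}
The setting is that of \cite{CGG:Entropy,CGG:Metric}. The symplectic manifold $(M^{2n},\omega)$ is closed or tame at infinity. The Lagrangian submanifolds $L_0$ and $L$ are closed, connected, Hamiltonian isotopic and monotone on $\pi_2(M,L)$, with minimal Maslov number at least two. The map $\varphi$ is a compactly supported Hamiltonian $C^\infty$-diffeomorphism, and $L_k:=\varphi^k(L_0)$. We fix a Riemannian metric on $M$. Logarithms are natural, and $C$ denotes constants independent of $k$.

Let $\Lambda$ be the universal Novikov field over $\mathbb F_2$ and let $\Lambda_0\subset\Lambda$ be the ring of series with non-negative exponents. When $L_k\pitchfork L$, the Floer complex is the free $\Lambda_0$-module generated by $L_k\cap L$. Its differential counts non-constant holomorphic strips with weight $T^{\mathrm{area}}$. The complex has a basis $\{x_i,y_i,z_j\}$ with
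\begin{equation}
\label{eq:svd}
\p y_i=T^{\ell_i}x_i,\qquad \p x_i=\p z_j=0;
\end{equation}
see \cite{UZ}. The numbers $\ell_i$ are the lengths of the finite bars, and each $z_j$ gives an infinite bar. Let $\fb_\eps(L_k,L)$ be the number of bars longer than $\eps$. This count is extended to non-transverse pairs in \cite[Sec.~4]{CGG:Entropy}. The only property of the extension we need is the following, \cite[Sec.~2.1]{CGG:Entropy}:
\begin{equation}
\label{eq:robust}
\fb_\eps(L_k,L)\leq |L_k\cap L'|\quad\text{if } L'\pitchfork L_k \text{ and } d_H(L,L')<\eps/2,
\end{equation}
where $d_H$ is the Hofer distance. The \emph{relative barcode entropy} is
$$
\hbar(\varphi;L_0,L):=\lim_{\eps\to0+}\hbar_\eps,\qquad
\hbar_\eps:=\limsup_{k\to\infty}\frac{\log^+\fb_\eps(L_k,L)}{k}.
$$
It is finite by \cite{CGG:Entropy}.

\subsection{Lagrangian chord measures}
\label{sec:chords}
For a finite non-empty collection $\Gamma$ of orbits $\{x,\varphi(x),\dots,\varphi^k(x)\}$ of the same length $k$, identified with their initial points, set
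$$
\mu_\Gamma:=\frac{1}{|\Gamma|}\sum_{x\in\Gamma}\frac{1}{k+1}\sum_{i=0}^k \mathrm{Dirac}\big(\varphi^i(x)\big).
$$
Let $\delta=(\delta_k)$ be a sequence of non-negative numbers. An orbit of length $k$ is a \emph{$\delta$-chord} if $x\in L_0$ and $\dist(\varphi^k(x),L)\leq\delta_k$. A \emph{$\delta$-chord measure} is a weak$^*$ limit of measures $\mu_{\Gamma_j}$, where $\Gamma_j$ consists of $\delta$-chords of length $k_j\to\infty$. These are invariant probability measures. For a fixed $\delta$ they form a compact set, by a diagonal argument.

For $\delta=0$ we get \emph{genuine chords} and \emph{genuine chord measures}. The pseudo-chord measures of \cite{CGG:Metric} are the $\delta$-chord measures for all possible sequences $\delta_k\to0$. The main result of that paper, \cite[Thm.~2.3 and Cor.~2.4]{CGG:Metric}, gives a pseudo-chord measure $\mu$ with
\begin{equation}
\label{eq:main}
\hbar(\varphi;L_0,L)\leq\hh_\mu(\varphi).
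\end{equation}
This inequality has content only when the left-hand side is positive. Let us call $\delta$ \emph{super-exponentially small} if $e^{ck}\delta_k\to0$ for every $c$.

\begin{Theorem}
\label{thm:rate}
Assume that $\hbar(\varphi;L_0,L)>0$. Then there exist a super-exponentially small sequence $\delta$ and a $\delta$-chord measure $\mu$ satisfying \eqref{eq:main}.
\end{Theorem}

Denote by $\angle(L_k,L)$ the minimum of $\dist(v,T_xL_k)$ over all $x\in L_k\cap L$ and all unit vectors $v\in T_xL$. This is the sine of the smallest angle between the two submanifolds, so it is symmetric. We set it equal to $1$ if they are disjoint. We give the Hamiltonian isotopy class of $L_0$ the $C^\infty$-topology, in which a neighborhood of $L$ consists of the graphs of $C^\infty$-small exact one-forms on $L$. This is a Baire space.

\begin{Theorem}
\label{thm:genuine}
Assume that $\hbar(\varphi;L_0,L)>0$. Then \eqref{eq:main} holds for a genuine chord measure $\mu$ in each of the following cases:
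\begin{enumerate}
\item[(i)] $\angle(L_k,L)\geq e^{-ck}$ for some $c$ and all large $k$;
\item[(ii)] $L$ lies in a residual subset of the Hamiltonian isotopy class, which depends on $\varphi$ and $L_0$;
\item[(iii)] $\dim M=2$.
\end{enumerate}
\end{Theorem}

No genericity is required of $\varphi$ or $L_0$. Condition (i) holds for Lebesgue almost every member of a finite-dimensional family of perturbations of any given $L$; see Lemma~\ref{lem:sard}. The next theorem shows that some hypothesis is necessary in Theorem~\ref{thm:genuine}. It also shows that the rates in Theorem~\ref{thm:rate} and in condition (i) are both optimal.

\begin{Theorem}
\label{thm:example}
In every even dimension $2n\geq12$ there exist a closed symplectic manifold $M$, a Hamiltonian $C^\infty$-diffeomorphism $\varphi$ and a monotone Lagrangian torus $L_0$ with the following property. For every positive super-exponentially small sequence $\delta$ there is a Lagrangian torus $L$, Hamiltonian isotopic to $L_0$, such that
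\begin{enumerate}
\item[(a)] $\hbar(\varphi;L_0,L)=\log\frac{3+\sqrt5}{2}$;
\item[(b)] for all large $k$ we have $L_k\cap L\neq\emptyset$ and $\angle(L_k,L)\geq\delta_k$;
\item[(c)] every $\delta$-chord measure has finite support.
\end{enumerate}
In particular, genuine chord measures exist and all of them have zero entropy.
\end{Theorem}

Theorems~\ref{thm:rate} and~\ref{thm:example} combine into the following dichotomy.

\begin{Corollary}
Let $\delta$ be a positive sequence such that $\lim k^{-1}\log\delta_k$ exists in $[-\infty,0]$. Then every system $(M,\varphi,L_0,L)$ with positive relative barcode entropy has a $\delta$-chord measure satisfying \eqref{eq:main} if and only if this limit is finite.
\end{Corollary}

\begin{Remark}[On the proofs]
The argument in \cite{CGG:Metric} passes through the volume of $L_k$ in a fixed neighborhood of $L$. We count chords directly: a Bowen ball contains only sub-exponentially many exponentially transverse chords. The scheme of deducing entropy from such a local count, by means of Yomdin's theory, is due to Burguet, \cite{Bu}, who used it for hyperbolic periodic points on surfaces; see also \cite{Hyp} for higher dimensions. The families of perturbations are the Lagrangian tomographs of \cite{CGG:Entropy}; cf.\ \cite{Ar}.

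The example rests on the freedom to move the critical points of a function within a connected region where it is almost constant. Related ideas appear in \cite{Ta,BHS}. The mapping torus of a hyperbolic toral automorphism is used as in \cite{BT}. To dispose of unwanted orbits we adapt the non-recurrent tori of Bro\'ci\'c and Shelukhin, \cite{BS}, which build on \cite{Ch}.
\end{Remark}

\begin{Remark}
We do not know whether \eqref{eq:main} always holds for a genuine chord measure when $4\leq\dim M\leq10$.
\end{Remark}

\subsection{Periodic measures}
\label{sec:per}
Let $M$ be closed and monotone. The absolute barcode entropy is $\hbar(\varphi):=\hbar(\id\times\varphi;\Delta,\Delta)$, where $\Delta\subset M\times M$ is the diagonal. Projection to the second factor preserves the entropy of invariant measures; see \cite[Sec.~2.3]{CGG:Metric}. Hence Theorems~\ref{thm:rate} and~\ref{thm:genuine}(i) give the following.

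\begin{Corollary}
If $\hbar(\varphi)>0$, then $\hbar(\varphi)\leq\hh_\mu(\varphi)$ for a measure $\mu=\lim\mu_{\Gamma_j}$, where the orbits in $\Gamma_j$ have length $k_j\to\infty$ and close up with an error super-exponentially small in $k_j$. These orbits can be taken periodic if, for some $c$ and all large $k$, every fixed point $x$ of $\varphi^k$ satisfies $\|(I-D_x\varphi^k)^{-1}\|\leq e^{ck}$.
\end{Corollary}

Every ergodic measure is pseudo-periodic in the sense of \cite{CGG:Metric}, but the class in the corollary is more restrictive. For a Diophantine rotation of $S^2$, for instance, it contains only measures supported at the poles. We do not know whether the non-degeneracy assumption in the second assertion can be dropped.

\section{Proofs and refinements}

\subsection{Equidistribution of transverse chords}
Identify a neighborhood of $L$ with a neighborhood of the zero section in $T^*L$. Choose functions $g_1,\dots,g_d$ on $L$ whose differentials span every cotangent space. For $s$ in a small closed ball $B\subset\R^d$ centered at the origin, let $L^s$ be the graph of $\sum s_i\,dg_i$. Then $L^0=L$, and the Hofer and Hausdorff distances from $L^s$ to $L$ are at most $C|s|$.

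Theorem~\ref{thm:rate} and the first two cases of Theorem~\ref{thm:genuine} follow from a more precise statement, in which the measure comes from \emph{all} chords with equal weights.

\begin{Theorem}
\label{thm:refined}
Let $c>0$, $k_j\to\infty$ and $s_j\in B$ be such that $\angle(L_{k_j},L^{s_j})\geq e^{-ck_j}$. Assume that the set $\Gamma_j$ of all genuine chords of length $k_j$ from $L_0$ to $L^{s_j}$ is non-empty, and that $\mu_{\Gamma_j}\to\mu$. Then
$$
\limsup_{j\to\infty}\frac{\log|\Gamma_j|}{k_j}\leq\hh_\mu(\varphi).
$$
\end{Theorem}

The proof has three steps. All orbits of interest lie in the compact invariant set $Y:=L_0\cup\supp\varphi$. Embed $M$ properly in some $\R^m$, and for $x\in Y$ define the Bowen ball
$$
B_k(x,\eta):=\{y\in Y : |\varphi^i(y)-\varphi^i(x)|\leq\eta\text{ for }0\leq i\leq k\}.
$$
We write $I=[0,1]$, and $\|G\|_r$ for the largest sup-norm of the derivatives of $G$ of orders $1,\dots,r$.

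\medskip\noindent\emph{Step 1: Yomdin charts.}
We use Yomdin's lemma, \cite[Thm.~2.1]{Yo}, in the form given in \cite[Sec.~3]{Gr}. There is a constant $\nu=\nu(r,n,m)$ with the following property. Suppose that $\sigma\colon I^n\to\R^m$ and $g\colon\R^m\to\R^m$ satisfy $\|\sigma\|_r\leq1$ and $\|g\|_r\leq K$, where $K\geq1$. Then the preimage under $g\sigma$ of any unit ball is covered by the images of at most $\nu K^{n/r}$ maps $\theta\colon I^n\to I^n$ of class $C^r$ with $\|g\sigma\theta\|_r\leq1$. We recall its standard consequence.

\begin{Lemma}
\label{lem:yomdin}
Let $\sigma\colon I^n\to L_0$ be smooth, $r\in\N$ and $\beta>0$. There are $\eta>0$ and $C$ such that, for all $k$ and $x$, the set $\sigma^{-1}(B_k(x,2\eta))$ is covered by the images of at most $Ce^{\beta k}$ maps $\theta\colon I^n\to I^n$ of class $C^r$ with $\|\varphi^k\sigma\theta\|_r\leq C$.
\end{Lemma}

\begin{proof}
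Extend $\varphi|_Y$ to a smooth map $g\colon\R^m\to\R^m$ vanishing outside a compact set, and let $K\geq1$ bound its first derivative. Increase $r$ so that $K^{n/r}<e^{\beta/2}$, and then choose $\ell$ with $\nu^{1/\ell}<e^{\beta/2}$. Conjugation by the dilation with factor $1/(2\eta)$ multiplies the $j$-th derivative of $g^\ell$ by $(2\eta)^{j-1}$. Hence for small $\eta$ the rescaled map satisfies $\|g^\ell\|_r\leq K^\ell$. Subdivide the rescaled $\sigma$ into finitely many pieces of norm at most one. Now apply Yomdin's lemma $\lfloor k/\ell\rfloor$ times to $g^\ell$ and the unit balls along the orbit of $x$. The remaining iterates, fewer than $\ell$, change the derivative bounds only by a constant.
\end{proof}

The next estimate is in the spirit of \cite{Yo85}.

\begin{Lemma}
\label{lem:small}
Let $G\colon I^n\to\R^n$ satisfy $\|G\|_r\leq C_0$ with $r\geq2$. Then, for $0<\xi\leq1$,
$$
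\int_{\{|G|\leq\xi\}}|\det DG|\leq C(n,r,C_0)\,\xi^{\,n-n^2/(r-1)}.
$$
\end{Lemma}

\begin{proof}
Divide $I^n$ into $J^n$ equal cubes, where $J=\lceil\xi^{-n/(r-1)}\rceil$. On each cube, $G$ differs from a Taylor polynomial $P$ of degree $r-1$ by at most $CJ^{1-r}\leq C\xi^n$ in the $C^1$-norm. So the integral over this cube is at most
$$
C\xi^n+\int_{\{|P|\leq C\xi\}}|\det DP|.
$$
By B\'ezout's theorem, every point has at most $(r-1)^n$ non-degenerate preimages under $P$. By the area formula, the last integral is at most $C\xi^n$. It remains to sum over the cubes.
\end{proof}

\noindent\emph{Step 2: Chords in one Bowen ball.}

\begin{Lemma}
\label{lem:local}
For all $c,\beta>0$ there are $\eta>0$ and $k_0$ with the following property. If $k\geq k_0$, $s\in B$ and $\angle(L_k,L^s)\geq e^{-ck}$, then each ball $B_k(x,\eta)$ contains at most $e^{\beta k}$ points of $L_0\cap\varphi^{-k}(L^s)$.
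\end{Lemma}

\begin{proof}
Choose finitely many embeddings $\sigma\colon I^n\to L_0$ such that the images of $[1/3,2/3]^n$ cover $L_0$. Fix one of them. Let $\sigma(w_1),\dots,\sigma(w_N)$, with $w_i\in[1/3,2/3]^n$, be the points to be counted in this chart.

Their images under $\varphi^k$ lie in a ball of radius $2\eta$ centered on $L^s$. For $\eta$ below a fixed constant, $L^s$ is given in this ball by an equation $F=0$. In cotangent coordinates we take $F=p-\sum s_i\,dg_i(q)$, cut off and extended to a map $\R^m\to\R^n$. All derivatives of $F$ are bounded, and $F|_M$ is a submersion on the ball, uniformly in $s$, $\eta$ and the center.

Set $G=F\varphi^k\sigma$, so that $G(w_i)=0$. By the chain rule and the bound on the angle, there is $c_1>0$, independent of $\eta$, $x$ and $s$, such that for large $k$
$$
\|DG(w_i)^{-1}\|\leq e^{c_1k},\qquad \|D^2G\|\leq e^{c_1k},\qquad \max_{j\leq k}\|D(\varphi^j\sigma)\|\leq e^{c_1k}.
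$$
Put $\varrho=e^{-3c_1k}$ and $\xi=e^{-5c_1k}$. On the $2\varrho$-ball around $w_i$ we have $\|DG-DG(w_i)\|\leq\frac12e^{-c_1k}$. Hence $G$ is injective on this ball, and the image of the $\varrho$-ball $D_i$ around $w_i$ contains the $\xi$-ball around the origin. By injectivity, the balls $D_i$ are pairwise disjoint. Moreover, $\sigma(D_i)\subset B_k(x,2\eta)$ once $e^{-2c_1k}<\eta$.

Choose $r\geq2$ with $5c_1n^2/(r-1)<\beta/3$. Then choose $\eta$ by Lemma~\ref{lem:yomdin}, applied with $\beta/3$ in place of $\beta$. Each point of the $\xi$-ball has at least $N$ preimages under $G$ in $\sigma^{-1}(B_k(x,2\eta))$. The area formula and Lemma~\ref{lem:small} give
$$
N\xi^n\leq C\sum_\theta\int_{\{|G\theta|\leq\xi\}}|\det D(G\theta)|\leq Ce^{\beta k/3}\xi^{\,n-n^2/(r-1)}.
$$
Thus $N\leq Ce^{2\beta k/3}$. Summing over the charts proves the lemma.
\end{proof}

\noindent\emph{Step 3: From the local count to metric entropy.}
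The following is a variant of Misiurewicz's argument; cf.\ \cite[Lemma~4.5.2]{KH} and \cite[Sec.~2]{Bu}.

\begin{Lemma}
\label{lem:entropy}
Let $\Gamma_j$ be finite sets of orbits in $Y$ of length $k_j\to\infty$, with $\mu_{\Gamma_j}\to\mu$. Let $\eta>0$ and $\beta\geq0$. If every ball $B_{k_j}(x,\eta)$ contains at most $e^{\beta k_j}$ initial points of $\Gamma_j$, then
$$
\hh_\mu(\varphi)\geq\limsup_{j\to\infty}\frac{\log|\Gamma_j|}{k_j}-\beta.
$$
\end{Lemma}

\begin{proof}
Let $\CP$ be a finite partition of $Y$ into sets of diameter less than $\eta$ with $\mu$-null boundaries, and put $\CP^\ell=\bigvee_{i<\ell}\varphi^{-i}\CP$. Let $\nu_j$ be the uniform measure on the initial points of $\Gamma_j$. Each atom of $\CP^{k_j+1}$ lies in a Bowen ball, so $H_{\nu_j}(\CP^{k_j+1})\geq\log|\Gamma_j|-\beta k_j$. Now split $\{0,\dots,k_j\}$ into consecutive blocks of length $\ell$ and a remainder of at most $2\ell$ elements, using each of the $\ell$ possible offsets. Subadditivity and concavity of entropy give
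$$
\frac{H_{\nu_j}(\CP^{k_j+1})}{k_j+1}\leq\frac{H_{\mu_{\Gamma_j}}(\CP^\ell)}{\ell}+\frac{2\ell\log|\CP|}{k_j+1}.
$$
Let $j\to\infty$ and then $\ell\to\infty$.
\end{proof}

Since $\beta>0$ in Lemma~\ref{lem:local} is arbitrary, Theorem~\ref{thm:refined} follows from Lemmas~\ref{lem:local} and~\ref{lem:entropy}. \qed

\subsection{Proofs of Theorem~\ref{thm:rate} and Theorem~\ref{thm:genuine}(i),(ii)}
Fix $c_0>0$, depending only on $\varphi$, such that $\vol(L_k)\leq Ce^{c_0k}$.

\begin{Lemma}
\label{lem:sard}
For $0<\xi<1$, the set $\{s\in B:\angle(L_k,L^s)\leq\xi\}$ has Lebesgue measure at most $C\xi e^{c_0k}$. Consequently, for almost every $s\in B$, we have $\angle(L_k,L^s)>e^{-(c_0+1)k}$ for all large $k$.
\end{Lemma}

\begin{proof}
The map $\Psi\colon B\times L\to M$ given by $\Psi(s,x)=\sum s_i\,dg_i(x)$ is a submersion on a compact manifold. Its fibers are affine slices of $B$. Hence $W:=\Psi^{-1}(L_k)$ is a $d$-dimensional manifold over the interior of $B$, and $\vol(W)\leq C\vol(L_k)$ by the coarea formula.

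Suppose that the angle at $\Psi(s,x)$ is at most $\xi$. Then, for some unit vector $v\in T_xL$, the vector $D\Psi(0,v)$ is within $C\xi$ of $TL_k$. Since $\Psi$ is a submersion, $(0,v)$ is within $C\xi$ of $T_{(s,x)}W$. The projection $W\to B$ therefore has one singular value at most $C\xi$ at $(s,x)$, and the others are at most one. The area formula gives the first assertion. The second follows by the Borel--Cantelli lemma.
\end{proof}

Write $\hbar=\hbar(\varphi;L_0,L)>0$. By the definition of $\hbar$, there are $\eps_j>0$ and $k_j\to\infty$ such that
\begin{equation}
\label{eq:seq}
k_j\eps_j\geq1\qquad\text{and}\qquad \frac{\log\fb_{\eps_j}(L_{k_j},L)}{k_j}\to\hbar.
\end{equation}
We will also use Newhouse's theorem that $\mu\mapsto\hh_\mu(\varphi)$ is upper semi-continuous for $C^\infty$-maps; \cite{Ne}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Fix $\ell\in\N$. The ball $\{|s|\leq e^{-(\ell+1)k}\}$ has measure comparable to $e^{-d(\ell+1)k}$. By Lemma~\ref{lem:sard}, for large $k$ it contains a point $s$ with $\angle(L_k,L^s)\geq e^{-ck}$, where $c=d(\ell+1)+c_0+1$. Let $s_j$ be such a point for $k=k_j$.

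For large $j$ we have $d_H(L,L^{s_j})<\eps_j/2$, so $|L_{k_j}\cap L^{s_j}|\geq\fb_{\eps_j}(L_{k_j},L)$ by \eqref{eq:robust}. Every chord from $L_0$ to $L^{s_j}$ ends within $e^{-\ell k_j}$ of $L$. Passing to a subsequence and applying Theorem~\ref{thm:refined}, we obtain an $(e^{-\ell k})$-chord measure $\mu_\ell$ with $\hh_{\mu_\ell}(\varphi)\geq\hbar$.

Let $\mu$ be a limit point of $\mu_\ell$ as $\ell\to\infty$. Then $\hh_\mu(\varphi)\geq\hbar$, and $\mu$ is an $(e^{-\ell k})$-chord measure for every $\ell$. Hence $\mu=\lim\mu_{\Gamma_\ell}$, where the lengths $m_\ell$ of the orbits in $\Gamma_\ell$ strictly increase and these orbits end within $e^{-\ell m_\ell}$ of $L$. Put $\delta_k=e^{-\ell k}$ for $m_\ell\leq k<m_{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genuine}(i),(ii)]
Case (i) follows from \eqref{eq:robust}, \eqref{eq:seq} and Theorem~\ref{thm:refined} with $s_j=0$.

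For (ii), let $b>0$ be rational and $\ell\in\N$. Let $O_{b,\ell}$ be the set of Lagrangians $L$ in the isotopy class such that, for some $k\geq\ell$,
$$
\angle(L_k,L)>e^{-(c_0+1)k}\qquad\text{and}\qquad|L_k\cap L|>e^{bk}.
$$
This set is open, so its boundary is closed and nowhere dense. The residual set in (ii) is the complement of the union of these boundaries.

Let $L$ belong to this set and let $b<\hbar$. By \eqref{eq:robust} and Lemma~\ref{lem:sard}, $L^s\in O_{b,\ell}$ for almost all small $s$. Thus $L$ lies in the closure of $O_{b,\ell}$, and hence in $O_{b,\ell}$. Letting $b\to\hbar$ and $\ell\to\infty$, we find $k_j\to\infty$ with $\angle(L_{k_j},L)>e^{-(c_0+1)k_j}$ and $\liminf k_j^{-1}\log|L_{k_j}\cap L|\geq\hbar$. Now apply Theorem~\ref{thm:refined} with $s_j=0$ to a subsequence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genuine}(iii)}
Let $\dim M=2$ and $\T=\R/\Z$. Near $L$ we use symplectic coordinates $(q,p)\in\T\times\R$ with $L=\{p=0\}$, and the Euclidean metric. Put $N_\xi=\{|p|\leq\xi\}$. A \emph{crossing} of $N_\xi$ is a component of $L_k\cap N_\xi$ which joins the two boundary circles. Every crossing contains the end-point of a genuine chord. We bound $\fb_\eps$ by the number of crossings, and then the number of crossings by the number of separated genuine chords.

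For some $c_1>0$ and all large $k$, the curvature of $L_k$ near $L$ is at most $e^{c_1k}$, and two points of $L_k$ at distance $t$ are joined by an arc of $L_k$ of length at most $e^{c_1k}t$. With $\varrho=e^{-3c_1k}$, this yields the following for large $k$.
\begin{itemize}
\item[$(*)$] The disk of radius $\varrho$ centered at any point of $L_k\cap N_\varrho$ meets $L_k$ in a single arc, whose direction varies by less than $1/100$.
\end{itemize}

Let $\xi\leq3\varrho^2$. Suppose that a point of $L_k\cap N_\xi$ has a vertical tangent, or has the same $q$-coordinate as another point of $L_k\cap N_\xi$. Then the arc in $(*)$ is nearly vertical, so it meets $N_\xi$ in a single crossing. We conclude:
\begin{itemize}
\item[$(**)$] The components of $L_k\cap N_\xi$ have pairwise disjoint projections to $L$. Each of them is a nearly vertical crossing or the graph of a smooth function.
\end{itemize}
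From now on fix $\xi\in[\varrho^5,2\varrho^5]$ such that $\pm\xi$ are regular values of $p|_{L_k}$. Let $m_k$ be the number of crossings of $N_\xi$.

\begin{Lemma}
\label{lem:crossings}
For every $\eps>0$ and all large $k$, we have $\fb_\eps(L_k,L)\leq m_k+2$.
\end{Lemma}

\begin{proof}
Put $w=\varrho^2$. By \eqref{eq:robust}, it suffices to find $g\colon\T\to\R$ with zero mean and $|g|=O(w)$ whose graph meets $L_k$ transversely in at most $m_k+2$ points.

Assume first that some point $(q_*,0)$ is at distance more than $w$ from $L_k$. Then the square $J\times[-w/2,w/2]$, where $J=[q_*-w/2,q_*+w/2]$, is disjoint from $L_k$. In particular, all components of $L_k\cap N_\xi$ are arcs. By $(**)$, we may define $g$ near the projection of each of them separately.
\begin{itemize}
\item For a graph with both ends on $p=\pm\xi$, put $g=\mp\xi$. This gives no intersection.
\item For a nearly vertical crossing, put $g=0$. This gives one transverse intersection.
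\item For any other crossing, running from $p=\mp\xi$ to $p=\pm\xi$, let $g$ pass steeply from the constant $\pm\xi$ to the constant $\mp\xi$ near an interior point. This also gives one transverse intersection.
\end{itemize}
Extend $g$ to $\T$ with $|g|\leq\xi$. Finally, make the mean zero by adding a bump supported in $J$ of height at most $2\xi/w=o(w)$. This creates no new intersections.

Now assume that every point of $L$ is within $w$ of $L_k$. Then $L_k$ contains no point $P=(q,\pm3w)$. Indeed, there are points $P_\pm\in L_k$ within $w$ of $(q\pm10w,0)$. The segments $P_-P$ and $PP_+$ would have slopes of opposite signs with absolute values in $[2/11,4/9]$, which contradicts $(*)$. Since $L_k$ is connected, it lies in the interior of $N_{3w}$. By $(**)$ it is the graph of a function $\phi$ on $\T$. Take $g=\phi-\int\phi+t\sin2\pi q$ with $0<t<w$ and $t\neq|\int\phi|$. The two graphs meet transversely in at most two points.
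\end{proof}

Fix $\eps>0$ and $0<\beta<\hbar_\eps/2$. Choose $r\geq2$ with $15c_1/(r-1)<\beta$. Choose $\eta$ by Lemma~\ref{lem:yomdin} for a parametrization $\sigma\colon I\to L_0$. Let $\CS_k$ be a maximal subset of $L_0\cap\varphi^{-k}(L)$ with $y\notin B_k(x,\eta)$ for all distinct $x,y\in\CS_k$. The balls $B_k(x,\eta)$ with $x\in\CS_k$ cover $L_0\cap\varphi^{-k}(L)$. Hence every crossing meets one of at most $Ce^{\beta k}|\CS_k|$ connected sets $\varphi^k\sigma\theta(I)\subset L_k$.

Each such set meets at most two crossings without containing them. Let $G$ be the composition of $\varphi^k\sigma\theta$ with a fixed smooth extension of $p$. Every crossing contained in the set contributes at least $2\xi$ to $\int_{\{|G|\leq\xi\}}|G'|$. By Lemma~\ref{lem:small}, there are at most $C\xi^{-1/(r-1)}\leq Ce^{\beta k}$ such crossings. Together with Lemma~\ref{lem:crossings}, this gives
$$
\fb_\eps(L_k,L)\leq2+Ce^{2\beta k}|\CS_k|.
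$$
A Bowen ball of radius $\eta/2$ contains at most one point of $\CS_k$. So Lemma~\ref{lem:entropy} provides a genuine chord measure with entropy at least $\hbar_\eps-2\beta$. Let $\eps,\beta\to0$. Compactness of the set of genuine chord measures and upper semi-continuity of entropy complete the proof. \qed

\section{The example}

In this section we prove Theorem~\ref{thm:example}. We work in dimension $12$ and treat higher dimensions at the end.

The chords of length $k$ will correspond to the critical points of a function pulled back under a covering of exponentially large degree. Up to a super-exponentially small term, this function is constant along circles passing through its critical points. We choose the small term so as to gather the critical points near periodic orbits. A planar saddle sends chords of different lengths to different parts of $L$, so the term can be chosen for each $k$ separately. Finally, an orbit which leaves the region where the map is linear never comes back near $L$.

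\subsection{The map}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This symmetric matrix has eigenvalues $\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2\in(2,e)$. Consider the closed symplectic manifold
$$
E=(\T^2\times\T^2\times\R\times\T)\big/\big((q,p,t+1,\tau)\sim(Aq,A^{-1}p,t,\tau)\big)
$$
with the form $dp\wedge dq+d\tau\wedge dt$. Hamilton's equations are $\dot q=\p_pH$, $\dot p=-\p_qH$, and likewise for $(t,\tau)$. Coordinates always refer to the chart $|t|,|\tau|<1/2$.

Let $H$ be a function of $\tau$ with $H=\tau$ for $|\tau|\leq1/4$. In this range its flow $R^s$ is the translation $t\mapsto t+s$. Let $\psi$ be $R^1$ followed by the time-one map of a function of $(t,\tau)$ which is supported in the chart and equals $(\log2)\,t\tau$ for $|t|,|\tau|\leq1/4$. Then $\psi$ is Hamiltonian, and
$$
\psi(q,p,t,\tau)=(Aq,A^{-1}p,2t,\tau/2)\quad\text{for }|t|,|\tau|\leq1/10.
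$$
Near the invariant torus $\{p=0,\ t=\tau=0\}$ we write $v=(p,t,\tau)\in\R^4$. Thus $\psi(q,v)=(Aq,Dv)$, where $D$ is symmetric with eigenvalues $\lambda^{\pm1}$ and $2^{\pm1}$. Choose a smooth $\alpha\colon E\to[0,1]$ which vanishes on $\{|v|\leq1/20\}$ and equals $1$ outside $\{|v|\leq1/10\}$.

Set $M=E\times E$. We denote its points by $(P,Q)$, where $P=(q,p,t,\tau)$, $Q=(z,\zeta,w)$ and $w=(t',\tau')$. Let $\varphi$ be $\psi\times\id$ followed by the time-one map of $\alpha(P)H(Q)$. Both $\alpha(P)$ and $H(Q)$ are preserved by the flow of their product, so
\begin{equation}
\label{eq:phi}
\varphi(P,Q)=\Big(\varphi_\alpha^{H(Q)}\big(\psi(P)\big),\ R^{\alpha(\psi(P))}(Q)\Big),
\end{equation}
where $\varphi^s_\alpha$ is the flow of $\alpha$. In particular,
\begin{equation}
\label{eq:linear}
\varphi(q,v,Q)=(Aq,Dv,Q)\quad\text{for }|v|<1/100.
\end{equation}

\subsection{The Lagrangians}
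Start with the Morse function
$$
u_0(\theta,z)=\cos2\pi\theta+\cos2\pi z_1+\cos2\pi z_2\quad\text{on }\T\times\T^2.
$$
It has one critical point on each of the levels $\pm3$ and three on each of the levels $\pm1$. The sets $\Omega_\pm=\{\pm u_0>1/2\}$ are connected, because $u_0$ has only one local maximum and one local minimum. They contain the circles $\T\times\{z_\pm\}$, where $z_+=(0,0)$ and $z_-=(1/2,1/2)$.

Compactly supported diffeomorphisms of a connected three-manifold act transitively on quadruples of distinct points. Composing $u_0$ with such diffeomorphisms of $\Omega_\pm$, we obtain a Morse function $u$ with $\{\pm u>1/2\}=\Omega_\pm$ whose critical points all lie in $[1/8,3/8]\times\{z_+,z_-\}$.

We also fix the following smooth auxiliary objects:
\begin{itemize}
\item a function $\chi\colon\T^2\to[0,1]$ equal to $1$ near $z_\pm$, with $\T\times\supp\chi\subset\Omega_+\cup\Omega_-$;
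\item a non-decreasing function $\rho\colon\R\to\R$ with $\rho(s)=\pm1$ for $\pm s\geq1/2$;
\item a function $b$ supported in $(3/4,3/2)$ and equal to $1$ on $[0.9,1.1]$;
\item the flow $\phi^s$ of $\dot x=(2\pi)^{-1}\sin2\pi x$ on $\T$, which satisfies $\tan\pi\phi^s(x)=e^s\tan\pi x$.
\end{itemize}

Let $(N_k,N_k')$ be the first row of $A^k$. Its entries are positive and at most $\lambda^k$, and $k^{-1}\log N_k\to\log\lambda$. Writing $(x,y)=A^{-k}q$, set
$$
\Theta_k(q,z)=N_k\,\phi^{3k\chi(z)}(x)+N_k'\,y,\qquad \Phi_k(q,z)=\big(\Theta_k(q,z),y,z\big).
$$
Then $\Phi_k\colon\T^4\to\T^4$ is a covering of degree $N_k$. We have $\|(D\Phi_k)^{-1}\|\leq C^k$, and $\|\Phi_k\|_m\leq C_m^k$ for every $m$. If $\chi(z)=0$, then $\Theta_k=q_1$. If $\chi(z)\neq0$, then $\rho\circ u$ is constant on $\T\times\{z\}$. Therefore
\begin{equation}
\label{eq:flat}
\rho\big(u(q_1,z)\big)=\rho\big(u(\Theta_k,z)\big)\quad\text{everywhere.}
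\end{equation}

Let $r>0$ be small; it will be chosen independently of $\delta$. Let $\gamma$ be the boundary of the square $[-r,r]^2$ with its corners rounded, symmetric in both axes. Denote by $a$ the area it bounds, and put $\kappa=a/100$. Let $\gamma_0$ and $\gamma_1$ be round circles in the disk of radius $3r$ about the origin, bounding disks of area $a$ which overlap in area $a/4$. They meet transversely at two points. Choose $\zeta^*\in\R^2$ with $|\zeta^*|=1/10$ and $A^{-1}\zeta^*=\lambda^{-1}\zeta^*$.

Given $\delta$, put $\sigma_k=\sqrt{\delta_k}$ and define
\begin{align*}
f(q)&=\kappa\cos2\pi q_2,\\
U(q,z,\tau)&=\kappa\rho\big(u(q_1,z)\big)+\sum_{k\geq k_0}\sigma_k\,b\big(2^k|\tau|/r\big)\,u\big(\Theta_k(q,z),z\big).
\end{align*}
Since $\sigma_k$ is super-exponentially small, the series converges in $C^\infty$. We take $k_0$ so large that its sum has $C^1$-norm at most $\kappa$. Set
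\begin{align*}
L_0&=\{p=df(q),\ (t,\tau)\in\gamma,\ \zeta=\zeta^*,\ w\in\gamma_0\},\\
L&=\{p=\p_qU,\ (t+\p_\tau U,\tau)\in\gamma,\ \zeta=\zeta^*+\p_zU,\ w\in\gamma_1\}.
\end{align*}

Both tori are Hamiltonian isotopic to $K=\{p=0,\ (t,\tau)\in\gamma,\ \zeta=\zeta^*,\ w\in\gamma_1\}$. For $L$, use the flow of $-U$. For $L_0$, use the flow of $-f$ and a translation in $w$. All these Hamiltonians are cut off in $(t,\tau,w)$ away from the region swept out.

The manifold $M$ is aspherical, and the $q$- and $z$-tori are $\pi_1$-injective. Hence $\pi_2(M,K)$ is generated by the planar disks bounded by $\gamma$ and $\gamma_1$. Both have area $a$ and Maslov index $2$. So $K$, $L_0$ and $L$ are monotone and, being orientable, have minimal Maslov number $2$.

The $k$-th term of the series is the only non-zero one where $2^k|\tau|/r\in[0.9,1.1]$. By \eqref{eq:flat}, in this range $U$ is independent of $\tau$ and equals
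$$
U_k(q,z):=\kappa\rho\big(u(\Theta_k,z)\big)+\sigma_k\,u(\Theta_k,z).
$$
The functions $U_k$ are uniformly bounded in $C^2$, again by \eqref{eq:flat}.

\subsection{The chords}
In this subsection, the constants in $O(r)$ are independent of $k$ and $\delta$. On $L_0$ and $L$, the quantities $|v|$, $|w|$ and $|\zeta-\zeta^*|$ are $O(r)$.

\begin{Lemma}
\label{lem:trap}
For sufficiently small $r$ and every $k$, an orbit of length $k$ which starts on $L_0$ and ends within distance $r$ of $L$ stays in $\{|v|<1/100\}$.
\end{Lemma}

\begin{proof}
Denote the orbit by $(P_i,Q_i)$. By \eqref{eq:phi}, we have $H(Q_i)=H(Q_0)=O(r)$ and $Q_k=R^s(Q_0)$, where $s=\sum_{i=1}^k\alpha(P_i)\geq0$. Suppose that $s\geq1$. Then the $t'$-coordinate has made $j\geq1$ full turns, and the $\zeta$-coordinate of $Q_k$ is $A^{-j}\zeta^*=\lambda^{-j}\zeta^*$. This point is more than $1/20$ away from $\zeta^*$, which is impossible for small $r$.

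Hence $s<1$. So $\alpha(P_i)<1$, and $v_i:=v(P_i)$ satisfies $|v_i|\leq1/10$ for all $i$. By \eqref{eq:phi}, $v_{i+1}=Dv_i+O(r)$. For the components of $v_i$ in the stable and unstable subspaces of $D$ we get
$$
|v^s_{i+1}|\leq\tfrac12|v^s_i|+O(r),\qquad|v^u_i|\leq\tfrac12|v^u_{i+1}|+O(r).
$$
Since $v_0$ and $v_k$ are $O(r)$, so are all $v_i$.
\end{proof}

Conversely, by the same two inequalities, an orbit of the linear map \eqref{eq:linear} from $L_0$ to $L$ stays in $\{|v|<1/100\}$ when $r$ is small. It is therefore an orbit of $\varphi$. We now fix $r$.

Consider a $\delta$-chord of large length $k$. By the lemma it is linear. Its initial $t$-coordinate is $O(2^{-k})$, so it starts on a horizontal side $\tau=\pm r$ of $\gamma$. Near its end-point, $L_k$ is therefore given by
\begin{equation}
\label{eq:Lk}
p=d(f\circ A^{-k})(q),\qquad\tau=\pm2^{-k}r,\qquad\zeta=\zeta^*,\qquad w\in\gamma_0.
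\end{equation}
Since $\delta_k=o(2^{-k})$, within distance $2\delta_k$ of the end-point $L$ is given by
\begin{equation}
\label{eq:L}
p=\p_qU_k,\qquad t=\pm r,\qquad\zeta=\zeta^*+\p_zU_k,\qquad w\in\gamma_1.
\end{equation}
Put $S_k=f\circ A^{-k}-U_k$. Then $S_k=\bar S_k\circ\Phi_k$, where
$$
\bar S_k(\theta,y,z)=\kappa\cos2\pi y-\kappa\rho\big(u(\theta,z)\big)-\sigma_k\,u(\theta,z).
$$
Since $\rho'\geq0$, we have
\begin{equation}
\label{eq:grad}
|d\bar S_k|\geq\max\big\{2\pi\kappa|\sin2\pi y|,\ \sigma_k|du|\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}(b)]
By \eqref{eq:Lk} and \eqref{eq:L}, for large $k$ a point of $L_k\cap L$ is specified by the signs of $t$ and $\tau$, a point $w\in\gamma_0\cap\gamma_1$, and a critical point of $S_k$. All such choices occur. By \eqref{eq:grad}, $\bar S_k$ has $16$ critical points, given by $y\in\{0,1/2\}$ and $du=0$. Hence
\begin{equation}
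\label{eq:count}
|L_k\cap L|=128N_k.
\end{equation}
At a critical point of $S_k$, the inverse of the Hessian has norm at most $C^k/\sigma_k$. The Hessians of $f\circ A^{-k}$ and $U_k$ have norm at most $C^k$. The angles in the two planar factors do not depend on $k$. Therefore $\angle(L_k,L)\geq C^{-k}\sigma_k\geq\delta_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}(c)]
Take a $\delta$-chord of length $k$. Below, $o(1)$ refers to $k\to\infty$ and is uniform over all such chords. Let $(q,z)$ be the coordinates of the end-point, so that the initial $q$-coordinate is $(x,y)=A^{-k}q$. Put $\theta=\Theta_k(q,z)$.

By \eqref{eq:Lk} and \eqref{eq:L}, $w$ is within $o(1)$ of $\gamma_0\cap\gamma_1$, and $|dS_k(q,z)|\leq C\delta_k$. Then \eqref{eq:grad} gives
$$
|y-y_*|\leq C^k\delta_k\ \text{ for some }y_*\in\{0,1/2\},\qquad|du(\theta,z)|\leq C^k\sigma_k=o(1).
$$
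Thus $z$ is within $o(1)$ of $\{z_+,z_-\}$, so that $\chi(z)=1$. Moreover, $\theta$ is within $o(1)$ of $[1/8,3/8]$, while $N_k'y$ is within $o(1)$ of $\{0,1/2\}$. It follows that $N_k\phi^{3k}(x)=\theta-N_k'y$ is at distance at least $1/10$ from $\{0,1/2\}$. Hence $\phi^{3k}(x)$ is at distance at least $1/(10N_k)$ from $1/2$. Representing $x$ in $[-1/2,1/2]$, we obtain
$$
\pi|x|\leq|\tan\pi x|=e^{-3k}|\tan\pi\phi^{3k}(x)|\leq\frac{10}{\pi}N_ke^{-3k}\leq\frac{10}{\pi}e^{-2k}.
$$
Since $\lambda<e$, the point $A^i(x,y)$ is within $o(1)$ of $A^i(0,y_*)$ for all $0\leq i\leq k$. Along the chord, $Q$ is constant and $|v_i|\leq C(2^{-i}+2^{-(k-i)})$. Consequently, every $\delta$-chord measure is supported on the finite set
$$
\{2q=0,\ v=0,\ z\in\{z_+,z_-\},\ \zeta=\zeta^*,\ w\in\gamma_0\cap\gamma_1\}.\qedhere
$$
\end{proof}

\subsection{The barcode}
To bound the number of long bars from below we need only the areas of the strips, and not their count.

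\begin{Lemma}
\label{lem:algebra}
Assume that $L_k\pitchfork L$, and let $X$ and $X'$ be disjoint subsets of $L_k\cap L$. Suppose that every non-constant holomorphic strip of area at most $\eps$ with one end in $X$ has its other end in $X'$. Then
$$
2\fb_\eps(L_k,L)\geq|X|-2|X'|.
$$
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the Floer complex over $\Lambda_0$, and let $\pi$ and $\pi'$ be the coordinate projections onto the spans of $X$ and $X'$. An overline denotes reduction modulo the maximal ideal of $\Lambda_0$. For a $\Lambda$-subspace $V\subset\mathcal C\otimes\Lambda$, the module $V\cap\mathcal C$ is a direct summand of $\mathcal C$, so its reduction has dimension $\dim V$.

In the notation of \eqref{eq:svd}, let $Z$ be the span of all $\bar x_i$, all $\bar z_j$, and those $\bar y_i$ with $\ell_i>\eps$. Let $Z_0\subset Z$ be the span of those $\bar x_i$ with $\ell_i\leq\eps$. Then
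$$
2\fb_\eps(L_k,L)\geq\dim Z/Z_0\geq\dim\pi(Z)-\dim\pi(Z_0).
$$

Suppose that $c\in\mathcal C$ lies in the span of $X$ and $\pi'\p c=0$. Then all exponents in $\p c$ exceed $\eps$, so $\bar c\in Z$ by \eqref{eq:svd}. Hence $\dim\pi(Z)\geq|X|-|X'|$.

If $\ell_i\leq\eps$, then $\pi x_i=T^{-\ell_i}\pi\p y_i$ has the same reduction as $T^{-\ell_i}\pi\p\pi'y_i$. The latter lies in the image of $\pi\p\pi'$ over $\Lambda$. Hence $\dim\pi(Z_0)\leq|X'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}(a)]
On the covering $\tilde M=(T^*\T^2\times\R^2)^2$ of $M$, the symplectic form has the primitive
$$
\vartheta=p\,dq+\tau\,dt+(\zeta-\zeta^*)\,dz+\tau'\,dt'.
$$
The formulas for $L_0$ and $L$ define lifts $\tilde L_0$ and $\tilde L$. On these lifts, $\vartheta$ has the $\R/a\Z$-valued primitives
$$
g_0=f+g_\gamma(t,\tau)+g_{\gamma_0}(w),\qquad
g=U-\tau\,\p_\tau U+g_\gamma(t+\p_\tau U,\tau)+g_{\gamma_1}(w).
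$$
Here $g_\gamma$ is a primitive of $\tau\,dt$ on $\gamma$, and $g_{\gamma_i}$ is a primitive of $\tau'dt'$ on $\gamma_i$. By symmetry, we may assume that $g_\gamma$ takes the values $0$, $a/4$, $a/2$, $3a/4$ at the points $(0,r)$, $(r,0)$, $(0,-r)$, $(-r,0)$. We may also assume that $g_{\gamma_0}-g_{\gamma_1}$ takes the values $0$ and $a/4$ at the two points $w_0$ and $w_1$ of $\gamma_0\cap\gamma_1$.

Lift the Hamiltonian isotopy generating $\varphi$ to $\tilde M$. Compose its time-one map with the deck transformation $(q,p,t,\tau)\mapsto(Aq,A^{-1}p,t-1,\tau)$ of the first factor, which preserves $\vartheta$. The result is an exact lift $\tilde\varphi$ of $\varphi$, given by \eqref{eq:linear} on the connected set $\{|v|<1/100\}$. The linear map preserves $\vartheta$. Thus $\tilde\varphi^*\vartheta-\vartheta=dW$ for a function $W$ vanishing on this set. A primitive $g_k$ of $\vartheta$ on $\tilde L_k:=\tilde\varphi^k(\tilde L_0)$ is determined by
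$$
g_k\circ\tilde\varphi^k=g_0+\sum_{i<k}W\circ\tilde\varphi^i.
$$

Let $k$ be large. By Lemma~\ref{lem:trap}, every point of $L_k\cap L$ lifts to a point of $\tilde L_k\cap\tilde L$, and $W$ vanishes along the corresponding lifted chord. A strip with boundary on $L_k$ and $L$ therefore lifts to a strip with boundary on $\tilde L_k$ and $\tilde L$. By Stokes' theorem, its area is congruent modulo $a$, up to sign, to the difference of the values of $g_k-g$ at its two ends.

The chord ending at $(t,\tau)=(\iota_1r,\iota_22^{-k}r)$, where $\iota_1,\iota_2\in\{\pm1\}$, starts at $(\iota_12^{-k}r,\iota_2r)$. Hence at the intersection point with these signs and with $w=w_j$, $j\in\{0,1\}$, we have
\begin{equation}
\label{eq:action}
g_k-g=S_k(q,z)+\iota_1\iota_2\Big(2^{-k}r^2-\frac a4\Big)+j\,\frac a4\pmod a.
\end{equation}
Up to $o(1)$, the sum of the last two terms takes the four distinct values $-a/4$, $0$, $a/4$, $a/2$, one for each pair $(\iota_1\iota_2,j)$. The first term equals $\pm\kappa\pm\kappa+o(1)$. It is close to $2\kappa$ exactly when $y=0$ and $u(\Theta_k,z)\in\{-1,-3\}$.

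Let $X$ be the set of intersection points with $\iota_1\iota_2=1$, $j=0$, $y=0$ and $u(\Theta_k,z)=-1$. Define $X'$ in the same way with $u(\Theta_k,z)=-3$. Then $|X|=6N_k$ and $|X'|=2N_k$. The quantity \eqref{eq:action} is constant on $X$, so a non-constant holomorphic strip with both ends in $X$ has area at least $a$. At every point outside $X\cup X'$, this quantity differs from its value on $X$ by at least $2\kappa-o(1)$ in $\R/a\Z$. Thus Lemma~\ref{lem:algebra} applies with $\eps=\kappa$. Together with \eqref{eq:count}, it gives
$$
N_k\leq\fb_\eps(L_k,L)\leq128N_k
$$
for all $0<\eps\leq\kappa$ and all large $k$. Therefore $\hbar(\varphi;L_0,L)=\log\lambda$.
\end{proof}

It remains to treat dimension $12+2m$. Multiply $M$ by the symplectic torus $\T^m\times\T^m$ with coordinates $(q',p')$, and let $\varphi$ act trivially on this factor. Take $\kappa=a/(100(m+1))$. Multiply $L$ by $\{p'=0\}$ and $L_0$ by the graph of the differential of $\kappa\sum_i\cos2\pi q_i'$. This function is then added to $S_k$, and we add the condition $q'=0$ to the definitions of $X$ and $X'$. The count \eqref{eq:count} is multiplied by $2^m$, and the rest of the argument is unchanged. This completes the proof of Theorem~\ref{thm:example}. \qed

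\end{document}
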